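\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks[2]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}

\title{\textbf{Compactness, blow-up and nonexistence for the Nirenberg problem with sign-changing $Q$-curvature}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prescribed $Q$-curvature equation of order $2m$,
\[
Pu=Ku^{\frac{n+2m}{n-2m}}\qquad\text{on }\Sn,
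\]
for all integers $m\ge2$ and $n>2m$. The function $K$ changes sign across a regular zero set, and its critical points in $\{K>0\}$ are nondegenerate of flatness order $\beta\in(n-2m,n)$. We show that the a priori estimate known for $m=1$ fails at every higher order along convergent sequences of curvatures, and that it can fail in only one way: bubbles form at zeros of a nontrivial limit. If $\beta<n-2m+4$, which is the whole range for the Paneitz operator, the volume is bounded and the estimate holds for generic $K$. If $\beta>n-2m+4$, the volume can be unbounded. The standard existence criteria also fail, since changing $K$ only where it is negative can destroy every positive solution. The main tool is a local alternative which needs no sign condition on the intermediate Laplacians: on each ball, a solution is either comparable to one bubble or small on average.
\end{abstract}

\section{Introduction}
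This paper concerns positive solutions of the prescribed $Q$-curvature equation
\begin{equation}\label{eq:main}
Pu=Ku^p\qquad\text{on }\Sn,\qquad p=\frac{n+2m}{n-2m},
\end{equation}
where $m\ge1$ and $n>2m$ are integers and $P$ is the conformally covariant operator of order $2m$ on the round sphere. Throughout we write
\[
s=n-2m.
\]
A positive solution defines a conformal metric of volume $\int_{\Sn}u^{p+1}$ whose $Q$-curvature of order $2m$ is a constant multiple of $K$. Stereographic projection turns \eqref{eq:main} into $(-\Delta)^mu=Ku^p$ in $\R^n$. We are interested in functions $K$ that change sign.

For $m=1$, equation \eqref{eq:main} is the Nirenberg problem. When $K>0$, a priori estimates were proved by Chang, Gursky and Yang~\cite{CGY} and Schoen and Zhang~\cite{SZ} for $n=3$, and by Y.~Y.~Li~\cite{Li} in all dimensions under a flatness condition at the critical points of $K$. Chen and Li~\cite{ChenLi} and Lin~\cite{Lin} extended such estimates to functions that change sign and have nonzero gradient on their zero set. Positivity is also unnecessary in the existence theorem of Escobar and Schoen~\cite{ES}: an antipodally symmetric $K$ is a conformal scalar curvature if it is positive somewhere and sufficiently flat at a maximum point.

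For $m\ge2$ and $K>0$, the corresponding theory was developed by Djadli, Malchiodi and Ould Ahmedou~\cite{DMO}, among others, when $m=2$, and by Jin, Li and Xiong~\cite{JLX} for all orders. It includes volume bounds, compactness for flatness orders in $(s,n)$, existence under an index condition, and existence for antipodally symmetric $K$. Toward the sign-changing case, Wei, Xu and Yang~\cite{WXY} recently proved that
\begin{equation}\label{eq:WXY}
(-\Delta)^mw=x_1w^p\quad\text{in }\R^n,\qquad 0\le w\in C^{2m}\cap L^\infty
\quad\Longrightarrow\quad w\equiv0.
\end{equation}
This excludes bounded blow-up profiles at a regular zero of $K$.

A further difficulty arises inside $\{K>0\}$. The local analysis in \cite{JLX,JX} relies on an integral representation with a nonnegative remainder, or on the super-polyharmonic property. Neither is available once $K$ is negative somewhere. The loss is real. For $m=2$, Wei, Yang and Yang~\cite{WYY} constructed a local solution with constant $K$ and a nonremovable isolated singularity at which its lower limit is zero and superharmonicity fails; see also \cite{HLP}. Here we determine how this loss affects \eqref{eq:main}.

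We call $K\in C^1(\Sn)$ \emph{admissible} if $\nabla K\ne0$ on $\{K=0\}$ and every point $q$ of
\[
\cC=\{q\in\Sn:K(q)>0,\ \nabla K(q)=0\}
\]
satisfies the following version of the condition in \cite{Li}. In normal coordinates at $q$,
\begin{equation}\label{eq:flat}
\nabla K(y)=\nabla F(y)+o(|y|^{\beta-1}),\qquad \beta=\beta(q)\in(s,n),
\end{equation}
where $F\in C^1(\R^n)$ is homogeneous of degree $\beta$, $\nabla F\neq0$ outside the origin, and
\[
\widehat F(\eta)=\int_{\R^n}F(y+\eta)(1+|y|^2)^{-n}\,dy
\]
is nonzero at each of its critical points. The set $\cC$ is then finite. We say that $q$ has \emph{negative type} if $\widehat F<0$ at all these points. The usual example is $F=\sum a_j|y_j|^\beta$ with $a_j\ne0$ and $\sum a_j\neq0$, for which negative type means $\sum a_j<0$. Another example, of negative type, is $F=-|y|^\beta$.

Our first theorem describes all possible losses of compactness. A weak solution means a distributional solution in $L^p(\Sn)$.

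\begin{theorem}\label{thm:main}
Let $m\ge2$, $n>2m$, and let $K$ be admissible. Suppose that $K_i\to K$ in $C^1(\Sn)$, that $K_i=K$ in a fixed neighborhood of $\cC$, and that $u_i\in C^{2m}(\Sn)$ are positive solutions of $Pu_i=K_iu_i^p$. Then a subsequence converges in $L^1(\Sn)$ and in $C^{2m}_{\rm loc}(\Sn\setminus\cC)$ to a weak solution $v\ge0$ of \eqref{eq:main} with $v\not\equiv0$. Moreover:
\begin{enumerate}
\item[(i)] If this subsequence is unbounded near $q\in\cC$, then $v$ vanishes at $q$, in the sense that $\fint_{B_r(q)}v=O(r^\gamma)$ as $r\to0$ for every $\gamma<2$.
\item[(ii)] If $\beta(q)<n-2m+4$ for all $q\in\cC$, then $\sup_i\int_{\Sn}u_i^{p+1}<\infty$ and $v\in C^{2m}(\Sn)$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) is automatic for $m=2$. Under this hypothesis the full estimate holds generically.

\begin{corollary}\label{cor:generic}
Let $K$ be as in Theorem~\ref{thm:main}(ii), let $O\neq\emptyset$ be open with $\overline O\subset\{K<0\}$, and let $X$ be the closure of $C_c^\infty(O)$ in $C^k(\Sn)$, $k\ge1$. For all $\widetilde K$ in an open dense subset of
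\[
\mathcal X=\{\widetilde K\in K+X:\widetilde K<0\text{ on }\overline O\},
\]
the positive solutions of $Pu=\widetilde Ku^p$ are bounded in $C^{2m}(\Sn)$, locally uniformly in $\widetilde K$.
\end{corollary}

The next theorem shows that the blow-up in (i) occurs and that the threshold in (ii) is sharp.

\begin{theorem}\label{thm:blowup}
Let $m\ge2$, $n>2m$ and $\beta\in(n-2m,n)$. There are a sign-changing admissible $K$, with $\beta(q)=\beta$ on $\cC$, and $K_i,u_i$ as in Theorem~\ref{thm:main}, such that
\[
K_i-K\to0\ \text{ in }C^\infty(\Sn),\qquad \max_{\Sn}u_i\to\infty.
\]
If $\beta>n-2m+4$, they can be chosen so that $\int_{\Sn}u_i^{p+1}\to\infty$. If $\beta$ is an even integer, $K$ is smooth.
\end{theorem}

We do not decide the volume bound at $\beta=n-2m+4$, nor whether blow-up can occur with $K_i\equiv K$. Our last result concerns existence.

\begin{theorem}\label{thm:nonexistence}
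Let $m\ge2$, $n>2m$, and let $K$ be admissible with every point of $\cC$ of negative type. For every nonempty open set $O\subset\{K<0\}$ there is a nonnegative $\chi\in C_c^\infty(O)$, arbitrarily small in $L^1$, such that $Pu=(K-\chi)u^p$ has no positive solution on $\Sn$. If $K$ and $O$ are antipodally symmetric, $\chi$ can be chosen so as well.
\end{theorem}

For example, let $K$ be antipodally symmetric, and let $\cC$ consist of two maxima with $F=-\sum|y_j|^\beta$. The index sum over $\cC$ is $2(-1)^n\neq(-1)^n$, and $K-\chi$ is flat of order greater than $s$ at its maxima. Thus neither existence criterion of \cite{JLX} extends to sign-changing functions, and the Escobar--Schoen theorem for such functions has no analogue for $m\ge2$. The closest earlier nonexistence result is that of Xu and Yang~\cite{XY}, for rotationally symmetric $K$ that are monotone where positive.

Our analysis of a single bubble follows the Pohozaev method of \cite{SZ,Li,JLX}. The main new step is Proposition~\ref{prop:alternative}, which replaces the Harnack inequality. Among the balls on which $u$ is not comparable to a bubble, we select one on which the average of $u$ is nearly largest relative to $r^\gamma$, in the spirit of the doubling method of \cite{PQS}. The rescaled limit grows subquadratically, and this restores the super-polyharmonic property in the limit. A bubble that dominates up to distance $r$ consequently feels a force $O(r^{s+2\gamma-1})$ from the rest of the solution. Comparison with $|\nabla K|\sim r^{\beta-1}$ gives the threshold $s+4$.

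Theorem~\ref{thm:blowup} is proved by a Lyapunov--Schmidt reduction which places a chain of bubbles at a quadratic zero of a background solution. That a solution can be very large near a point where it degenerates to zero is already visible in \cite{WYY}. Theorem~\ref{thm:nonexistence} rests on the strict superharmonicity of $|x|^{-s}$ for $m\ge2$, which forces the limit to vanish at every narrow and deep well of the curvature.

Section~\ref{sec:local} contains the local estimates. Theorem~\ref{thm:main} and Corollary~\ref{cor:generic} are proved in Section~\ref{sec:main}, Theorem~\ref{thm:blowup} in Section~\ref{sec:blowup}, and Theorem~\ref{thm:nonexistence} in Section~\ref{sec:nonexistence}.

\section{Super-polyharmonic Limits and Local Estimates}\label{sec:local}
From now on $m\ge2$. Let $If=\kappa|\cdot|^{-s}*f$, where $\kappa>0$ is such that $(-\Delta)^mIf=f$. Set
\[
U_{\mu,\xi}(x)=c_0\Bigl(\frac{\mu}{\mu^2+|x-\xi|^2}\Bigr)^{s/2},
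\qquad \cB=\{aU_{\mu,\xi}:a,\mu>0,\ \xi\in\R^n\},
\]
with $c_0$ chosen so that $U_{\mu,\xi}=I(U_{\mu,\xi}^p)$. Then $\kappa\int U_{\mu,\xi}^p=c_0\mu^{s/2}$. By \cite{LinBiharmonic,WX}, every positive entire solution of $(-\Delta)^mw=kw^p$, with $k>0$ constant, belongs to $\cB$. If $\omega=aU_{\mu,\xi}$ and $x$ lies in a ball $B$ of radius $r$, then
\begin{equation}\label{eq:bubble-ratio}
\omega(x)\le C\Bigl(1+\frac r{\mu+|x-\xi|}\Bigr)^s\inf_B\omega.
\end{equation}

We recall two standard facts about the equation
\begin{equation}\label{eq:local}
(-\Delta)^mu=Ku^p.
\end{equation}
Suppose that $u\ge0$ solves it in $B_R$, with $K$ continuous and $|K|\ge1/A$. Testing with a high power of a cutoff and using H\"older's inequality gives, for $0<\theta<1$,
\begin{equation}\label{eq:test}
\fint_{B_{\theta R}}u^p\le C_{A,\theta}\min\Bigl\{R^{-2m}\fint_{B_R}u,\ R^{-\frac{2mp}{p-1}}\Bigr\}.
\end{equation}
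Next, given $\xi\in\R^n$, put
\[
X_0=x-\xi,\quad \cD_0=X_0\cdot\nabla+\tfrac s2,\qquad X_k=e_k,\quad\cD_k=\partial_k\quad(1\le k\le n).
\]
If $B$ is a ball, $u,K,H\in C^1(\overline B)$ and $u=I(\one_BKu_+^p)+H$ in $B$, then
\begin{equation}\label{eq:pohozaev}
(p+1)\int_BKu_+^p\,\cD_kH=\int_{\partial B}Ku_+^{p+1}X_k\cdot\nu-\int_B(X_k\cdot\nabla K)u_+^{p+1}.
\end{equation}
Indeed, symmetrizing the double integral gives $\int f\,\cD_kIf=0$ for $f=\one_BKu_+^p$. We may therefore replace $H$ by $u$ on the left and integrate by parts, using $n/(p+1)=s/2$.

The first lemma shows that subquadratic growth forces a positive integral representation; compare \cite[Lemma~2.3]{WXY} for bounded functions.

\begin{lemma}\label{lem:representation}
Let $1<\gamma<2$. Suppose that $0\le w\in L^1_{\rm loc}(\R^n)$, that $\nu=(-\Delta)^mw$ is a nonnegative measure, and that $\fint_{B_R}w\le CR^\gamma$ for $R\ge1$. Then $w=c+I\nu$ for a constant $c\ge0$.
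\end{lemma}

\begin{proof}
Testing with a cutoff gives $\nu(B_R)\le CR^{s+\gamma}$ for $R\ge1$. Let $T_k(x,y)$ denote the Taylor polynomial of degree $k$ of $x\mapsto|x-y|^{-s}$ at $0$, and set
\[
W(x)=\kappa\int\bigl(|x-y|^{-s}-\one_{\{|y|>1\}}T_1(x,y)\bigr)\,d\nu(y).
\]
For $|x|\le R$ and $|y|\ge2R$ the integrand is $O(R^2|y|^{-s-2})$. Summing over dyadic annuli gives $\fint_{B_R}|W|\le CR^\gamma$. The polyharmonic function $w-W$ is therefore affine. If $c_1$ is its value at $0$, then
\[
0\le\fint_{B_R}w=c_1+\kappa\int\Bigl(\fint_{B_R}|x-y|^{-s}dx-\one_{\{|y|>1\}}|y|^{-s}\Bigr)d\nu(y).
\]
For $|y|>1$ the integrand is nonpositive, since $|x|^{-s}$ is superharmonic, and tends to $-|y|^{-s}$ as $R\to\infty$. For $|y|\le1$ it tends to zero uniformly. Fatou's lemma gives $\int_{|y|>1}|y|^{-s}d\nu<\infty$. Hence $I\nu$ is locally integrable and $\fint_{B_R}I\nu\to0$. The function $w-I\nu$ is affine and bounded below by $-I\nu$, so it is a nonnegative constant.
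\end{proof}

In the rest of this section, $A\ge1$ and $\beta\in(s,n)$ are fixed. We consider positive solutions of \eqref{eq:local} in $B_3$ whose coefficients $K\in C^1(B_3)$ satisfy
\begin{equation}\label{eq:class}
A^{-1}\le K\le A,\quad|\nabla K|\le A,\quad
|\nabla K(x)-\nabla K(y)|\le\tfrac12|\nabla K(y)|+A|x-y|^{\beta-1}.
\end{equation}
We write $(u_i,K_i)$ for a sequence of such pairs. We first examine a solution that is already comparable to a concentrated bubble.

\begin{lemma}\label{lem:one}
Suppose that $\frac12a_iU_{\mu_i,\xi_i}\le u_i\le2a_iU_{\mu_i,\xi_i}$ in $B_{\ell_i}(\xi_i)\subset B_3$, where $\mu_i/\ell_i\to0$. Then, for large $i$, we have $C^{-1}\le a_i\le C$ and
\begin{equation}\label{eq:force}
|\nabla K_i(\xi_i)|\le C\bigl(\mu_i^s\ell_i^{-s-1}+\mu_i^{\beta-1}\bigr).
\end{equation}
Along a subsequence,
\begin{equation}\label{eq:profile}
\mu_i^{-s/2}\ell_i^su_i(\xi_i+\ell_iy)=(1+o(1))\omega_i(y)+H(y)\qquad\text{uniformly in }B_{1/2},
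\end{equation}
where $\omega_i\in\cB$ converge to $a|y|^{-s}$ locally uniformly in $\R^n\setminus\{0\}$, $a>0$, and $H$ is a $C^1$ function with $H(0)=0$.
\end{lemma}

\begin{proof}
Replace $u_i$ by $\ell_i^{s/2}u_i(\xi_i+\ell_iy)$ and $K_i$ by $K_i(\xi_i+\ell_iy)$. The last inequality in \eqref{eq:class} then holds with constant $A\ell_i^\beta$. Put $\varepsilon=\mu_i/\ell_i$ and $B=B_{1/2}$.

The first bound in \eqref{eq:test} gives $a_i^p\varepsilon^{s/2}\le Ca_i\varepsilon^{s/2}$, so $a_i\le C$. The function $u_i-I(\one_{B_1}K_iu_i^p)$ is polyharmonic in $B_1$ with $L^1$ norm at most $Ca_i\varepsilon^{s/2}$, and $u_i\le Ca_i\varepsilon^{s/2}$ in $B_1\setminus B$. Thus
\[
u_i=I(\one_BK_iu_i^p)+H_i\quad\text{in }B,\qquad\|H_i\|_{C^2(\overline B)}\le Ca_i\varepsilon^{s/2}.
\]
Evaluating at $0$ gives $a_i\le Ca_i^p+Ca_i\varepsilon^s$, so $a_i\ge1/C$.

Pass to a subsequence such that $\varepsilon^{-s/2}H_i\to H$ in $C^1(\overline B)$, $K_i(0)\to k$, and $\varepsilon^{s/2}u_i(\varepsilon z)\to\omega(z)$ locally uniformly. By the classification, $\omega\in\cB$ and $\omega=I(k\omega^p)$. In the variable $z$, the rescaled density $\one_BK_iu_i^p$ is $O((1+|z|)^{-n-2m})$ and converges locally uniformly to $k\omega^p$. The difference is thus $o(1)(1+|z|)^{-n-1}$, and its potential is $o(1)\omega$. This proves \eqref{eq:profile} with $\omega_i(y)=\varepsilon^{-s}\omega(y/\varepsilon)$.

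The boundary terms in \eqref{eq:pohozaev} are $O(\varepsilon^n)$. The translation identities give $|\int_B\nabla K_i\,u_i^{p+1}|\le C\varepsilon^s$. Since $\int_Bu_i^{p+1}\ge1/C$, condition \eqref{eq:class} yields
\[
|\nabla K_i(0)|\le C(\varepsilon^s+\ell_i^\beta\varepsilon^{\beta-1}),
\]
which is \eqref{eq:force}. As $s<\beta<n$, it follows that
\[
\Bigl|\int_B(y\cdot\nabla K_i)u_i^{p+1}\Bigr|\le C\varepsilon|\nabla K_i(0)|+C\varepsilon^\beta=o(\varepsilon^s).
\]
For $k=0$, the left side of \eqref{eq:pohozaev} is $\varepsilon^s(cH(0)+o(1))$ with $c>0$. Hence $H(0)=0$.
\end{proof}

Call a ball $B$ \emph{simple} for $u$ if $\frac12\omega\le u\le2\omega$ in $B$ for some $\omega\in\cB$. A ball contained in a simple ball is simple. Positive constants are locally uniform limits of elements of $\cB$, so all sufficiently small balls in $B_2$ are simple.

\begin{proposition}[Local alternative]\label{prop:alternative}
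Let $1<\gamma<2$. There is $C=C(n,m,A,\beta,\gamma)$ such that, for $x\in B_1$ and $0<r\le1/2$, either $B_r(x)$ is simple or
\[
\fint_{B_r(x)}u\le Cr^\gamma\|u\|_{L^1(B_2)}.
\]
\end{proposition}

\begin{proof}
Put $d(x)=2-|x|$ and
\[
\Xi(u)=\sup\Bigl\{d(x)^{n+\gamma}r^{-\gamma}\fint_{B_r(x)}u:\ 0<r\le d(x)/2,\ B_r(x)\text{ is not simple}\Bigr\},
\]
with $\sup\emptyset=0$. This number is finite. Suppose that $\Xi(u_i)/\|u_i\|_{L^1(B_2)}\to\infty$, and choose nonsimple balls $B_{r_i}(x_i)$ realizing at least half of $\Xi(u_i)$. The expression in braces is at most $C(d(x)/r)^{n+\gamma}\|u\|_{L^1(B_2)}$, so $r_i/d(x_i)\to0$. Define
\[
w_i(y)=u_i(x_i+r_iy)\Big/\fint_{B_{r_i}(x_i)}u_i.
\]
Then $\fint_{B_1}w_i=1$, and $B_t$ is not simple for $w_i$ when $t\ge1$. For fixed $R$ and large $i$, the choice of the balls gives
\begin{equation}\label{eq:selection}
\fint_{B_t(y)}w_i\le3t^\gamma\qquad\text{if }|y|,t\le R\text{ and }B_t(y)\text{ is not simple for }w_i.
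\end{equation}

\noindent\textit{Step 1. A positive lower bound.}
By \eqref{eq:selection}, the functions $w_i$, and hence the nonnegative measures $\nu_i=(-\Delta)^mw_i$, are locally bounded in mass. For a cutoff $\zeta$ equal to $1$ on a large ball, $w_i-I(\zeta\nu_i)$ is polyharmonic on that ball and bounded in $L^1$. Along a subsequence, therefore, $w_i\to w$ in $L^1_{\rm loc}$ and $\nu_i\rightharpoonup\nu$. Lemma~\ref{lem:representation} gives
\begin{equation}\label{eq:limit-rep}
w=c+I\nu,\qquad c\ge0,\qquad w\not\equiv0.
\end{equation}
Given $R$, choose $0\le\zeta\le1$ equal to $1$ on $B_{R+2}$ with $c+\int\zeta\,d\nu>0$. On $B_{R+1}$, the functions $w_i-I(\zeta\nu_i)$ converge uniformly to $c+I((1-\zeta)\nu)\ge c$, while $I(\zeta\nu_i)\ge c'\int\zeta\,d\nu_i$ with $c'>0$. Hence $w_i\ge c_R>0$ there for large $i$. By \eqref{eq:selection}, there is $t_R>0$ such that
\begin{equation}\label{eq:simple-fixed}
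B_{t_R}(y)\text{ is simple for }w_i\qquad(|y|\le R,\ i\text{ large}).
\end{equation}

\noindent\textit{Step 2. Identification of the limit.}

Case 1. The sequence $w_i$ is locally bounded. We have $\nu_i=k_iK_i(x_i+r_iy)w_i^p$ with constants $k_i$, which are bounded by Step~1. Along a subsequence, $w_i\to w$ locally uniformly and $(-\Delta)^mw=kw^p$ with $k\ge0$. If $k=0$, then $w$ is a positive constant by \eqref{eq:limit-rep}. If $k>0$, then $w\in\cB$. Either way $B_1$ is simple for large $i$, a contradiction.

Case 2. Along a subsequence, $w_i(y_i)\to\infty$ with $y_i\to y_0$. By \eqref{eq:simple-fixed}, $w_i$ is comparable to a bubble on a fixed ball about $y_0$, and its average there is bounded. By \eqref{eq:bubble-ratio}, the scale of this bubble tends to $0$ and its center tends to $y_0$. Lemma~\ref{lem:one} applies. Its normalization differs from that of $w_i$ by factors with a positive limit, since both sequences have nonzero $L^1$ limits. Thus, near $y_0$,
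\[
w=a|y-y_0|^{-s}+H,\qquad a>0,\quad H(y_0)=0.
\]
Comparison with \eqref{eq:limit-rep} gives $H=c+I(\nu|_{\R^n\setminus\{y_0\}})$. Hence $c=0$, $\nu$ is supported at $y_0$, and $H\equiv0$. No subsequence can blow up at another point, because $w$ would have a second pole. So $w_i\to a|y-y_0|^{-s}$ locally uniformly away from $y_0$. Together with \eqref{eq:profile}, this gives $\omega_i\in\cB$ with $w_i/\omega_i\to1$ uniformly on $B_1$. Again $B_1$ is simple, a contradiction.

Thus $\Xi(u)\le C\|u\|_{L^1(B_2)}$, which proves the proposition.
\end{proof}

For $x\in B_1$, let $\rho_i(x)$ be the supremum of the radii $r\le1/2$ for which $B_r(x)$ is simple for $u_i$. The function $\rho_i$ is $1$-Lipschitz. Proposition~\ref{prop:alternative} gives
\begin{equation}\label{eq:average}
\fint_{B_r(x)}u_i\le C_\gamma r^\gamma\|u_i\|_{L^1(B_2)}\qquad(\rho_i(x)\le r\le\tfrac12,\ \gamma<2),
\end{equation}
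and $\|u_i\|_{L^1(B_2)}\le C$ by \eqref{eq:test}. We can now estimate $\nabla K_i$ at any concentration point.

\begin{lemma}\label{lem:concentration}
Let $x_i\in B_1$, $u_i(x_i)\to\infty$ and $r_i=\rho_i(x_i)$. There are $\mu_i,\xi_i$ with $\mu_i+|\xi_i-x_i|=o(r_i)$ such that $C^{-1}U_{\mu_i,\xi_i}\le u_i\le CU_{\mu_i,\xi_i}$ in $B_{r_i/2}(x_i)$. Lemma~\ref{lem:one} applies with $\ell_i=r_i/4$, and
\begin{equation}\label{eq:gradient}
|\nabla K_i(\xi_i)|=o(r_i^{\beta'-1})\qquad\text{whenever }1\le\beta'\le\beta\text{ and }\beta'<s+4.
\end{equation}
In particular, if $|\nabla K_i|\ge c>0$ in $B_3$, then $u_i$ is bounded in $B_1$.
\end{lemma}

\begin{proof}
The ball $B_{r_i/2}(x_i)$ is simple, and the average of $u_i$ on it is at most $Cr_i^\gamma$. The first assertions follow from \eqref{eq:bubble-ratio} and Lemma~\ref{lem:one}. The bound on the average also gives $\mu_i^{s/2}r_i^{-s}\le Cr_i^\gamma$, that is,
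\[
\mu_i^sr_i^{-s-1}\le Cr_i^{s+2\gamma-1}.
\]
If $r_i\to0$, choose $\gamma$ with $s+2\gamma>\beta'$ and use \eqref{eq:force}. If $r_i$ stays away from zero, \eqref{eq:gradient} follows from \eqref{eq:force} and $\mu_i\to0$. The last assertion is the case $\beta'=1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
For later use we allow an additional absorption term. Let $K,K_i$ be as in Theorem~\ref{thm:main}. Let $O$ be a possibly empty open set whose closure lies in $\{K<0\}$ and contains no antipode of a point of $\cC$. We consider positive solutions of
\begin{equation}\label{eq:absorption}
Pu_i=(K_i-\chi_i)u_i^p,\qquad0\le\chi_i\in C_c^\infty(O),
\end{equation}
and put $M_i=\|u_i\|_{L^1(\Sn)}$. Recall that the Green function $G$ of $P$ is a positive multiple of the chordal distance to the power $-s$, and that $P^{-1}$ becomes $I$ in stereographic coordinates; see \cite{JLX}.

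Near a point $x_0$ with $K(x_0)>0$ we use stereographic coordinates centered at $x_0$, dilated so that $B_3$ represents a small neighborhood. Then \eqref{eq:class} holds for large $i$. This is clear if $\nabla K(x_0)\neq0$. If $x_0\in\cC$, then \eqref{eq:flat} holds in these coordinates with a positive multiple of $F$, and $|\nabla K(y)|$ is comparable to $|y|^{\beta-1}$. For small $\theta>0$ we have $|\nabla K(x)-\nabla K(y)|\le\frac12|\nabla K(y)|$ when $|x-y|\le\theta|y|$. Otherwise both gradients are $O(|x-y|^{\beta-1})$.

\begin{lemma}\label{lem:away}
We have $M_i\le C$ and $\int_{\Sn}u_i^p\le CM_i$. On every compact subset of $\Sn\setminus\cC$ we have $u_i\le CM_i$.
\end{lemma}

\begin{proof}
We first show that $u_i$ is bounded near each $x_0\notin\cC\cup\overline O$. If $K(x_0)>0$, this follows from Lemma~\ref{lem:concentration}. Suppose that $K(x_0)\le0$ and that a subsequence blows up at $x_0$. In local coordinates set
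\[
\mathcal M_i=(|K_i|u_i^{p-1})^{1/(2m)}+u_i^{(p-1)/(2m+1)}.
\]
The doubling lemma \cite[Lemma~5.1]{PQS} provides $y_i\to x_0$ and $R_i\to\infty$ such that $\sigma_i=1/\mathcal M_i(y_i)\to0$ and $\mathcal M_i\le2/\sigma_i$ in $B_{R_i\sigma_i}(y_i)$. Put $d_i=|K_i(y_i)|$ and pass to a subsequence.

Case 1. $d_i/\sigma_i$ is bounded. Then $K(x_0)=0$. The functions $\sigma_i^{(2m+1)/(p-1)}u_i(y_i+\sigma_iy)$ subconverge to a bounded nonnegative solution of
\[
(-\Delta)^mw=(k+\nabla K(x_0)\cdot y)w^p\quad\text{in }\R^n,\qquad w(0)>0.
\]
After a rigid motion and multiplication by a constant, this contradicts \eqref{eq:WXY}.

Case 2. $d_i/\sigma_i\to\infty$. The second term of $\mathcal M_i(y_i)$ is then $o(1/\sigma_i)$, so $d_i\sigma_i^{2m}u_i(y_i)^{p-1}\to1$.

If $K_i(y_i)<0$, the functions $u_i(y_i+\sigma_iy)/u_i(y_i)$ subconverge to a bounded $w\ge0$ with $(-\Delta)^mw=-w^p$ and $w(0)=1$. Lemma~\ref{lem:representation}, applied to $\sup w-w$, shows that $w$ is subharmonic. Thus $\fint_{B_R}w\ge1$ for all $R$, contrary to \eqref{eq:test}.

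If $K_i(y_i)>0$, then $K(x_0)=0$ and $d_i\to0$. For small fixed $\delta>0$, the functions
\[
(\delta^{2m}d_i^{2m+1})^{1/(p-1)}u_i(y_i+\delta d_iy)
\]
solve \eqref{eq:local} with coefficients converging in $C^1(B_3)$ to $1+\delta\nabla K(x_0)\cdot y$. Their values at $0$ tend to infinity, contrary to Lemma~\ref{lem:concentration}.

This proves the local bound. Using \eqref{eq:test} near $\cC$, we obtain $\int K_i^+u_i^p\le C\min\{1,M_i\}$. Since $u_i\le P^{-1}(K_i^+u_i^p)$, we have $M_i\le C$, and $u_i\le CM_i$ near $\overline O$. Away from $\cC\cup\overline O$ we have $|Pu_i|\le Cu_i$, and linear interior estimates give $u_i\le CM_i$. The bound for $\int u_i^p$ follows.
\end{proof}

We next exclude collapse to zero.

\begin{proposition}\label{prop:nonzero}
Assume either that $\chi_i=0$, or that $\int\chi_iu_i^p=o(M_i)$ and every point of $\cC$ has negative type. Then $\liminf M_i>0$.
\end{proposition}

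\begin{proof}
Suppose that $M_i\to0$ along a subsequence.

\noindent\textit{Step 1. Reduction to one bubble.}
By Lemma~\ref{lem:away}, the measures $Pu_i/M_i$ are bounded, and their limit points are nonnegative and supported on $\cC$. Passing to a subsequence,
\[
\frac{u_i}{M_i}\to w=\sum_{q\in\cC}a_qG(\cdot,q)\quad\text{in }L^1(\Sn),\qquad a_q\ge0,\quad\int w=1.
\]
In particular, $\inf w>0$. We may assume that, for each $q\in\cC$, either $u_i$ is bounded near $q$ or $u_i(x_i)\to\infty$ for some $x_i\to q$. In the first case $u_i\le CM_i$ near $q$, and $a_q=0$. So the second case occurs for some $q$.

Apply Lemma~\ref{lem:concentration} at such a point. If $r_i\to0$ along a subsequence, \eqref{eq:average} gives $\fint_{B_r}w\le Cr^\gamma$ for all small $r$, which is impossible. Thus $u_i$ is comparable to $U_{\mu_i,\xi_i}$ in a fixed ball $B_\delta$, and $\mu_i^{s/2}$ is comparable to $M_i$. By Lemma~\ref{lem:one}, $w=a|x|^{-s}+o(1)$ as $x\to0$, with $a>0$. In our coordinates $G(\cdot,q)$ is exactly a multiple of $|x|^{-s}$. Hence $a_q>0$ and all other coefficients vanish. It follows that $q$ is the only blow-up point, and Lemma~\ref{lem:away} gives
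\begin{equation}\label{eq:global-bubble}
u_i\le CU_{\mu_i,\xi_i}\qquad\text{in }\R^n.
\end{equation}
After passing to a subsequence and adjusting $\mu_i,\xi_i$, we may also assume that $\mu_i^{s/2}u_i(\xi_i+\mu_iy)$ converges to a positive multiple of $U_{1,0}$.

\noindent\textit{Step 2. The balancing conditions.}
Write $u_i=I(K_iu_i^p)-H_i$ with $H_i=I(\chi_iu_i^p)$, and put $\tau_i=\int_{\R^n}\chi_iu_i^p$. The proof of \eqref{eq:pohozaev}, with $B=\R^n$ and $\xi=\xi_i$, gives
\[
\int(X_k\cdot\nabla K_i)u_i^{p+1}=(p+1)\int K_iu_i^p\,\cD_kH_i.
\]
The set $O$ is bounded and away from $B_\delta$. Hence $H_i\ge c\tau_i$ and $|H_i|+|\nabla H_i|\le C\tau_i$ in $B_\delta$. By \eqref{eq:global-bubble} and Fubini's theorem, the complement of $B_\delta$ contributes $O(\mu_i^{ps/2}\tau_i)$ to the right side. That side is therefore at least $c\mu_i^{s/2}\tau_i$ for $k=0$, and is $O(\mu_i^{s/2}\tau_i)$ for $k\ge1$. We obtain
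\begin{equation}\label{eq:KW}
\Bigl|\int\nabla K_i\,u_i^{p+1}\Bigr|\le C\int(x-\xi_i)\cdot\nabla K_i\,u_i^{p+1},
\end{equation}
and both sides vanish if $\chi_i=0$.

Since $|\nabla K_i(x)|\le C|x|^{\beta-1}$ in $\R^n$ and $\beta<n$, the right side of \eqref{eq:KW} is $O(\mu_i(\mu_i+|\xi_i|)^{\beta-1})$. If $|\xi_i|/\mu_i\to\infty$, divide by $|\xi_i|^{\beta-1}$. Dominated convergence gives $\nabla F(e)=0$ for a unit vector $e$, a contradiction. So $\xi_i/\mu_i\to\eta$ along a subsequence, and division by $\mu_i^{\beta-1}$ gives $\nabla\widehat F(\eta)=0$. The right side of \eqref{eq:KW}, divided by $\mu_i^\beta$, tends to a positive multiple of
\[
\int y\cdot\nabla F(y+\eta)(1+|y|^2)^{-n}dy=\beta\widehat F(\eta)-\eta\cdot\nabla\widehat F(\eta)=\beta\widehat F(\eta).
\]
Thus $\widehat F(\eta)\ge0$, with equality if $\chi_i=0$. This contradicts the hypotheses.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
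Take $O=\emptyset$. By Lemma~\ref{lem:away}, Proposition~\ref{prop:nonzero} and elliptic estimates, a subsequence converges as stated to some $v\in L^p$, $v\not\equiv0$, with
\[
Pv=Kv^p+\sum_{q\in\cC}a_q\delta_q,\qquad a_q\ge0.
\]
We may assume that, for each $q\in\cC$, either $u_i$ is bounded near $q$, so that $a_q=0$, or $u_i(x_i)\to\infty$ for some $x_i\to q$. In the latter case apply Lemma~\ref{lem:concentration}. If $r_i\to0$, then \eqref{eq:average} gives $\fint_{B_r(q)}v\le C_\gamma r^\gamma$. Otherwise a subsequence is bounded by concentrating bubbles on a fixed ball, and $v=0$ near $q$. This proves (i). It also gives $a_q=0$, since $v\ge a_qG(\cdot,q)-C$ near $q$.

Now let $\beta(q)<s+4$ at such a point. Since $|\nabla K(\xi_i)|\ge c|\xi_i|^{\beta-1}$, estimate \eqref{eq:gradient} with $\beta'=\beta$ gives $|\xi_i|=o(r_i)$, and hence $|x_i|=o(\rho_i(x_i))$. The same applies to any other points $x_i'\in B_1$ with $u_i(x_i')\to\infty$ along a subsequence. As $\rho_i$ is $1$-Lipschitz, both $\rho_i(x_i)$ and $\rho_i(x'_i)$ are asymptotic to $\rho_i(0)$. Therefore $x_i'\in B_{r_i/2}(x_i)$ for large $i$. Thus $u_i$ is bounded in $B_1\setminus B_{r_i/2}(x_i)$, and
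\[
u_i\le C(U_{\mu_i,\xi_i}+1)\qquad\text{in }B_1.
\]
Under the hypothesis of (ii), the volumes are consequently bounded along the subsequence, and $v$ is bounded, hence of class $C^{2m}$. The argument applies to every subsequence of the original sequence, so (ii) follows.
\end{proof}

Below we use the unique continuation theorem of Protter~\cite{Protter} in the following form. If a $C^{2m}$ function on a connected open set satisfies $|\Delta^mw|\le C|w|$ locally and vanishes on a nonempty open subset, then it vanishes identically. By conformal covariance the same holds for $P$.

\begin{proof}[Proof of Corollary~\ref{cor:generic}]
For $q\in\cC$, define a $C^1$ map from $(C(\Sn)\setminus\{0\})\times\mathcal X$ to $C(\Sn)\times\R$ by
\[
\mathcal F_q(v,\widetilde K)=\bigl(v-P^{-1}(\widetilde K|v|^{p-1}v),\ v(q)\bigr).
\]
Its derivative in $v$ is Fredholm of index $-1$. We claim that the full derivative is onto at each zero. Let $(\sigma,a)$ annihilate its range, where $\sigma$ is a measure, and put $\varphi=P^{-1}\sigma\in L^1$. Then
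\[
P\varphi=p\widetilde K|v|^{p-1}\varphi-a\delta_q,\qquad \varphi v=0\quad\text{in }O.
\]
By unique continuation $v\not\equiv0$ in $O$. So $\varphi$ vanishes on an open set, and hence on $\Sn\setminus\{q\}$. Thus $\sigma=0$ and $a=0$, which proves the claim.

The projection of $\mathcal F_q^{-1}(0)$ to $\mathcal X$ is therefore a $C^1$ Fredholm map of index $-1$. By the Sard--Smale theorem~\cite{Smale}, its image is meager. For $\widetilde K$ outside these finitely many images, no nontrivial continuous solution vanishes at a point of $\cC$. Theorem~\ref{thm:main} then gives a uniform bound for all coefficients in a neighborhood of $\widetilde K$. The union of these neighborhoods is open and dense.
\end{proof}

\section{Proof of Theorem~\ref{thm:blowup}}\label{sec:blowup}
Write $x=(x_1,x')$ and set
\[
K_0=1-|x|^\beta,\qquad h_b=|x'|^2+bx_1^2+x_1^4-x_2^4\quad(0<b\le1).
\]
The polynomial $h_b$ is biharmonic, and $h_b\ge\frac b2|x|^2+\frac12|x|^4$ in $B_{1/2}$. We first correct it to a solution.

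\begin{lemma}\label{lem:background}
If $R>0$ is small in terms of $n$ and $m$, then for $0<b\le1$ there is a solution $v$ of $(-\Delta)^mv=K_0v^p$ in $B_R$, even in each variable, such that
\[
\tfrac b2|x|^2+\tfrac14|x|^4\le v\le3|x|^2,\qquad|v-h_b|+|x||\nabla(v-h_b)|\le|x|^4.
\]
\end{lemma}

\begin{proof}
Let $\Gamma(x,y)=|x-y|^{-s}-T_3(x,y)$. Splitting the integral at $|y|=2|x|$ gives
\[
\int_{B_R}\bigl(|\Gamma|+|x||\nabla_x\Gamma|\bigr)|y|^2dy\le CR^2|x|^4\qquad(x\in B_R).
\]
Hence $\psi\mapsto\kappa\int_{B_R}\Gamma(\cdot,y)K_0(h_b+\psi)^pdy$ is a contraction, in the norm $\sup|x|^{-4}|\psi|$, on the continuous functions that are even in each variable and satisfy $|\psi|\le|x|^4/4$. Cubic polynomials are biharmonic, so $v=h_b+\psi$ has the required properties at the fixed point.
\end{proof}

We next describe the configuration of the bubbles. Fix $N\ge1$, put $\varepsilon_N=N^{-1}(s+2)^{-N}$, and let
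\[
\mathcal A=\Bigl\{\alpha\in\R^N:\alpha_j\ge\varepsilon_N,\ \sum\alpha_j=1\Bigr\}.
\]
Let $\alpha\in\mathcal A$ and $f\in[-1,1]^N$; when $N=1$ we always take $f=0$. The strictly convex function
\[
\sum_j\alpha_j(t_j^2-f_jt_j)+\sum_{j<l}\alpha_j\alpha_l|t_j-t_l|^{-s}
\]
has a unique minimum point $t=t(\alpha,f)$ in $\{t_1<\dots<t_N\}$, which depends continuously on $(\alpha,f)$. It satisfies
\[
\Phi_j'(t_j)=f_j,\qquad\text{where}\quad\Phi_j(\tau)=\tau^2+\sum_{l\ne j}\alpha_l|\tau-t_l|^{-s}.
\]
Let $C_1=1+\max_{j,\alpha,f}\Phi_j(t_j)$. For $c\in[-C_1,C_1]$ define
\[
V(y)=y_1^2-c+\sum_l\alpha_l|y-t_le_1|^{-s}.
\]

\begin{lemma}\label{lem:chain}
\emph{(a)} If $|j-l|=1$ and $d=|t_j-t_l|$, then
\[
\Phi_j(t_j)-\Phi_l(t_l)\ge\bigl(\alpha_l-(s+1)\alpha_j\bigr)d^{-s}-|f_l|d.
\]
\emph{(b)} There is $b_N\in(0,1]$ such that $|y'|^2+b_NV(y)>0$ in $\R^n$ whenever $f=0$ and $\Phi_j(t_j)=c$ for all $j$.
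\end{lemma}

\begin{proof}
(a) The function $g(\tau)=\tau^2+\sum_{k\ne j,l}\alpha_k|\tau-t_k|^{-s}$ is convex between $t_j$ and $t_l$. Hence
\[
g(t_j)-g(t_l)\ge g'(t_l)(t_j-t_l)=f_l(t_j-t_l)-s\alpha_jd^{-s}.
\]
Now use $\Phi_j(t_j)=g(t_j)+\alpha_ld^{-s}$ and $\Phi_l(t_l)=g(t_l)+\alpha_jd^{-s}$.

(b) Put $t_0=-\infty$ and $t_{N+1}=\infty$. On $(t_{j-1},t_{j+1})$ the function $\Phi_j-c$ is convex with a double zero at $t_j$, so it is nonnegative. Thus $V>0$ on the $y_1$-axis. Also $V>0$ when $y_1^2\ge C_1$. The parameters in question form a compact set, so $V>0$ for $|y'|\le\delta_0$, with $\delta_0>0$ depending only on $N$ and $s$. Elsewhere $V>-C_1$, and we take $b_N=\min\{1,\delta_0^2/C_1\}$.
\end{proof}

\begin{proposition}[Bubbles at a zero]\label{prop:gluing}
There is $R=R(n,m)>0$ with the following property. Suppose that $N=1$, or that $N\ge2$ and $\beta>s+4$. Let $v$ be given by Lemma~\ref{lem:background} with $b=b_N$. For a sequence $r\to0$, there are positive solutions $u_r$ of $(-\Delta)^mu=K_0u^p$ in $B_R$ such that $u_r\to v$ uniformly outside each neighborhood of $0$, and
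\[
\sup_{B_{R/4}}u_r\to\infty,\qquad\liminf\int_{B_{R/4}}u_r^{p+1}\ge N\int_{\R^n}U_{1,0}^{p+1}.
\]
\end{proposition}

\begin{proof}
All estimates below are uniform in $(\alpha,f,c)$ as $r\to0$. Constants may depend on $N$, except $C_*$, which depends only on $n$ and $m$. Choose $\delta\in(0,1)$ and $\Lambda$ such that $|t_j-t_l|\ge4\delta$ for $j\neq l$ and $|t_j|\le\Lambda-1$, for all parameters. Put
\[
\xi_j=rt_je_1,\qquad c_0\mu_j^{s/2}=\lambda_j:=b\alpha_jr^{s+2},\qquad U_j=U_{\mu_j,\xi_j},\qquad B^j=B_{\delta r}(\xi_j).
\]
Then $\mu_j=o(r)$, and $U_j=O(r^2)$ outside $B^j$.

\noindent\textit{Step 1. The linear operator.}
The operator $\mathcal T_j\phi=I(pU_j^{p-1}\phi)$ is compact on $L^\infty(\R^n)$. The kernel of $1-\mathcal T_j$ is spanned by $\cD_0U_j,\dots,\cD_nU_j$, with $\cD_0$ centered at $\xi_j$. We recall the reason. Iterating $\phi=\mathcal T_j\phi$ gives $|\phi|\le CU_j$, so $\phi/U_j$ lifts to an eigenfunction of $P$ whose eigenvalue is $p$ times the lowest one. The eigenvalue of $P$ on spherical harmonics of degree $k$ is $\Gamma(k+\frac n2+m)/\Gamma(k+\frac n2-m)$, see \cite{JLX}, and this forces $k=1$.

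Let $\Pi_j$ be the orthogonal projection onto this kernel in $L^2(U_j^{p-1}dx)$. Its formula defines a bounded operator on $L^\infty$. Put $L_j=\mathcal T_j-\Pi_j$. If $\phi=L_j\phi$, pairing with the kernel gives $\Pi_j\phi=0$, and then $\phi=0$. Thus $S_j=(1-L_j)^{-1}$ exists, and its norm is independent of $\mu_j,\xi_j$ by scaling. We have
\[
|L_j\phi(x)|\le C_*\|\phi\|_\infty(1+|x-\xi_j|/\mu_j)^{-1/2},\qquad
\|L_j(\one_{\R^n\setminus B^j}\phi)\|_\infty=o(1)\|\phi\|_\infty.
\]
Consequently $\|L_jL_l\|=o(1)$ for $j\ne l$. The operator $1+\sum L_jS_j$ is therefore a two-sided inverse of $1-\sum L_j$ up to $o(1)$. At each point, all but one of the terms $L_jS_j\phi$ are $o(1)\|\phi\|_\infty$. For small $r$ we conclude that
\begin{equation}\label{eq:inverse}
\Bigl\|\Bigl(1-\sum L_j\Bigr)^{-1}\Bigr\|\le C_*.
\end{equation}

\noindent\textit{Step 2. The projected equation.}
For $\phi\in L^\infty(\R^n)$ set
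\[
u=v-cbr^2+\sum U_j+\phi\quad\text{in }B_R,\qquad
E=\one_{B_R}K_0(u_+^p-v^p)-\sum U_j^p.
\]
With $D=\R^n\setminus B_{\Lambda r}$, we solve
\begin{equation}\label{eq:projected}
\phi+\sum\Pi_j\phi=IE-I(\one_DE)(0).
\end{equation}
Write this as $(1-\sum L_j)\phi=\mathcal N(\phi)$, where $\mathcal N(\phi)$ is the right side minus $\sum\mathcal T_j\phi$.

Suppose that $\|\phi\|_\infty=O(r^2)$. Then $u-U_j=O(r^2)$ in $B^j$, and $u-v=O(r^2)$ outside the balls. In $B^j$ we also have
\[
|K_0-1|U_j\le C(|\xi_j|^\beta/\lambda_j+\lambda_j)=o(r^2),
\]
because either $\xi_j=0$ or $\beta>s+4$. Hence
\begin{equation}\label{eq:error}
|E|\le C(r^2U_j^{p-1}+r^{2p})\ \text{ in }B^j,\qquad
|E|\le Cr^2(1+|x|)^{-n-2m}\ \text{ outside }\bigcup B^j.
\end{equation}
In particular, $\|\mathcal N(0)\|_\infty\le Cr^2$.

For each $\theta>0$ and small $r$,
\[
|K_0u_+^{p-1}-U_j^{p-1}|\le\theta U_j^{p-1}+C_\theta r^{2(p-1)}\qquad\text{in }B^j.
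\]
Outside the balls $u_+\le1$. Moreover $\|I(\one_{\R^n\setminus B^j}U_j^{p-1})\|_\infty=o(1)$ and $\|I\one_{B_R}\|_\infty\le C_*R^{2m}$. Thus $\mathcal N$ has Lipschitz constant at most $C_*R^{2m}+o(1)$ on every ball of radius $O(r^2)$ about $0$. By \eqref{eq:inverse}, we can fix $R$ independently of $N$ so that the contraction principle gives a unique solution of \eqref{eq:projected} with $\|\phi\|_\infty\le Cr^2$. It is of class $C^1$, depends continuously on the parameters, and is even in $x_2,\dots,x_n$. For $N=1$ it is also even in $x_1$.

\noindent\textit{Step 3. The reduced equations.}
Fix $\delta'\in(0,\delta]$. Let $E_1$ be the restriction of $E$ to $\bigcup B_{\delta'r}(\xi_j)$, and let $E_2=E-E_1$. Since $\int_{B^j}U_j^{p-1}=o(r^s)$, estimate \eqref{eq:error} gives
\[
\|E_1\|_{L^1}=o(r^{s+2}),\qquad|\nabla IE_2|\le Cr^2,\qquad IE_2(0)-I(\one_DE)(0)=O(r^{2+2m}).
\]
Also $|\Pi_j\phi|+r|\nabla\Pi_j\phi|=o(r^2)$ outside $B_{\delta'r}(\xi_j)$. Since $\delta'$ is arbitrary, \eqref{eq:projected} yields
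\begin{equation}\label{eq:outer}
r^{-2}u(ry)=|y'|^2+bV(y)+o(1)
\end{equation}
locally uniformly away from the points $t_je_1$.

In $B^j$ write $u=I(\one_{B^j}K_0u_+^p)+H_j-\Pi_j\phi$. Explicitly,
\[
H_j=v-cbr^2+\sum_{l\ne j}(U_l-\Pi_l\phi)+I\bigl(E+U_j^p-\one_{B^j}K_0u_+^p\bigr)-I(\one_DE)(0).
\]
The density in parentheses is $O(r^2)$ in $B^j$ and equals $E+U_j^p$ elsewhere. The same estimates therefore give, in $C^1(\overline{B_\delta(t_je_1)})$,
\begin{equation}\label{eq:regular}
r^{-2}H_j(ry)=|y'|^2+b\bigl(V(y)-\alpha_j|y-t_je_1|^{-s}\bigr)+o(1).
\end{equation}

Define
\[
J_{j,k}=\int_{B^j}K_0u_+^p\,\cD_k\Pi_j\phi\qquad(0\le k\le n).
\]
If these numbers vanish for all $k$, then $\Pi_j\phi=0$. Indeed, $\int|\one_{B^j}K_0u_+^p-U_j^p|U_j\to0$. After scaling $U_j$ to $U=U_{1,0}$, the matrix of this linear system therefore converges to the invertible matrix
\[
\int U^p\,\cD_k\cD_lU=-p\int U^{p-1}\,\cD_kU\,\cD_lU.
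\]
By symmetry, $J_{j,k}=0$ for $k\ge2$, and also for $k=1$ if $N=1$.

Apply \eqref{eq:pohozaev} in $B^j$ with $H=H_j-\Pi_j\phi$. If $N\ge2$, its right side for $k=0$, and $r$ times its right side for $k=1$, are $O(r^{n+2p+2}+r^\beta)=o(r^{s+4})$. If $N=1$ and $k=0$, the term $r^\beta$ can be replaced by $\int|x|^sU_1^{p+1}=O(\lambda_1^2)$, and the same bound holds. In the variable $y=x/r$, the measure $\kappa\lambda_j^{-1}\one_{B^j}K_0u_+^p\,dx$ concentrates at $t_je_1$ with mass $1+o(1)$. Using \eqref{eq:regular}, we obtain
\begin{equation}\label{eq:reduced}
\Theta_j^0:=\frac{2\kappa J_{j,0}}{sbr^2\lambda_j}=\Phi_j(t_j)-c+o(1),\qquad
\Theta_j^1:=\frac{\kappa J_{j,1}}{br\lambda_j}=f_j+o(1).
\end{equation}

\noindent\textit{Step 4. Choice of the parameters.}
Let $\pi$ be the nearest-point projection onto $\mathcal A$. By \eqref{eq:reduced}, the continuous map
\[
(\alpha,f,c)\longmapsto\bigl(\pi(\alpha+\Theta^0),\ f-\Theta^1,\ c+\max_j\Theta^0_j\bigr)
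\]
sends the compact convex parameter set into itself for small $r$. Brouwer's theorem gives a fixed point. There $\Theta^1=0$, so $f=o(1)$, and $\max_j\Theta_j^0=0$. Moreover, $\Theta^0\cdot(\alpha'-\alpha)\le0$ for all $\alpha'\in\mathcal A$, so $\Theta_l^0=0$ whenever $\alpha_l>\varepsilon_N$.

If $|j-l|=1$ and $\alpha_j<\alpha_l$, then $\Theta_j^0\le0=\Theta^0_l$, and hence $\Phi_j(t_j)\le\Phi_l(t_l)+o(1)$. Lemma~\ref{lem:chain}(a) gives
\[
\alpha_l\le(s+1)\alpha_j+o(1)\le(s+2)\alpha_j.
\]
Since the largest weight is at least $1/N$, every weight is at least $N^{-1}(s+2)^{1-N}>\varepsilon_N$. Thus $\Theta^0=0$. All $\Pi_j\phi$ vanish, and \eqref{eq:projected} gives $(-\Delta)^mu=K_0u_+^p$ in $B_R$.

\noindent\textit{Step 5. Positivity.}
Along a sequence $r\to0$, the parameters converge to a configuration satisfying the hypotheses of Lemma~\ref{lem:chain}(b). Throughout $B_R$,
\[
u\ge\tfrac b2|x|^2+\sum U_j-Cr^2.
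\]
Hence $u>0$ for $|x|\ge Tr$ and in each $B_{\delta'r}(\xi_j)$, where $T$ is large and $\delta'$ is small, both independent of $r$. In the remaining region $u>0$ by \eqref{eq:outer} and Lemma~\ref{lem:chain}(b). The other assertions follow from $u=v+\sum U_j+O(r^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $N_i=i$ if $\beta>s+4$, and $N_i=1$ otherwise. Proposition~\ref{prop:gluing}, with $r$ sufficiently small for each $i$, gives positive solutions $u_i$ in $B_R$ with
\[
\sup_{B_{R/4}}u_i\ge i,\qquad\inf_{B_{R/4}}u_i\le1/i,\qquad\int_{B_{R/4}}u_i^{p+1}\ge cN_i.
\]
By Lemma~\ref{lem:background}, we may also require them to lie between two fixed positive constants on $\{R/4<|x|<R\}$. A subsequence converges in $C^\infty_{\rm loc}$ of this annulus to a positive solution $w$.

Regard $B_R$ as a subset of $\Sn$. Keep $w$ on $\{R/4<|x|\le3R/4\}$ and extend it to a smooth positive function on $\Sn\setminus\overline B_{R/4}$. Define $K=K_0$ in $B_{3R/4}$ and $K=w^{-p}Pw$ elsewhere. We modify $w$ twice, outside $\overline B_{2R/3}$, to make $K$ admissible.

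First, the linearization of $w\mapsto w^{-p}Pw$ is onto the space of $1$-jets at each point, as one sees by using variations that vanish there to order $2m$. By compactness and parametric transversality, a small perturbation of $w$ in a finite-dimensional space makes $K$ a Morse function with $0$ as a regular value outside $B_{3R/4}$. It creates no zero or critical point in $\overline B_{3R/4}\setminus B_{2R/3}$.

Second, let $q\ne0$ be a critical point with $K(q)>0$. Choose coordinates, agreeing to first order with normal coordinates, in which $K=K(q)+\sum a_jy_j^2$. Take even functions $\psi_j$, smooth outside $0$, with $\psi_j'>0$ on $(0,\infty)$, $\psi_j(t)=t^2$ for $|t|\ge1$, and $\psi_j(t)=b_j|t|^\beta$ near $0$. Here $b_j>0$ are chosen so that $\sum a_jb_j\ne0$. For a cutoff $\zeta$ equal to $1$ on $B_1$, set
\[
K^\delta=K+\zeta(y/\sqrt\delta)\sum_ja_j\bigl(\delta^2\psi_j(y_j/\delta)-y_j^2\bigr).
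\]
In $\{|y|\le\sqrt\delta\}$ its only critical point is $q$, where \eqref{eq:flat} holds with $F=\delta^{2-\beta}\sum a_jb_j|y_j|^\beta$. On the rest of the support of the cutoff, $|\nabla K|\ge c\sqrt\delta$ and $|\nabla(K^\delta-K)|\le C\delta$. So no new critical point appears.

On a small fixed ball $B$ about $q$, the contraction principle solves
\[
w^\delta=w+I\bigl(\one_B(K^\delta(w^\delta)^p-Kw^p)\bigr).
\]
As $\delta\to0$, we have $w^\delta\to w$ uniformly and in $C^\infty_{\rm loc}(B\setminus\{q\})$. Join $w^\delta$ to $w$ by a fixed cutoff in an annulus of $B$. The new function $w^{-p}Pw$ equals $K^\delta$ inside this annulus and is $C^1$-close to the old one on it. After doing this at each $q$, with $\delta$ small, $K$ is admissible with $\beta(q)=\beta$ on $\cC$. It is smooth if $\beta$ is an even integer.

Finally, join $u_i$ to $w$ by a fixed cutoff in $B_{R/2}\setminus B_{R/3}$, keep the name $u_i$, and put $K_i=u_i^{-p}Pu_i$. Then $K_i-K$ is supported in the closure of this annulus and tends to zero in $C^\infty$. If $K$ were nonnegative, it would be positive, because $0$ is a regular value. Then $u_i=P^{-1}(K_iu_i^p)\ge c>0$ for large $i$, contrary to $\inf u_i\to0$. Hence $K$ changes sign.
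\end{proof}

\section{Proof of Theorem~\ref{thm:nonexistence}}\label{sec:nonexistence}
Shrink $O$ so that it satisfies the conditions of Section~\ref{sec:main}. Choose increasing finite sets $Z_i\subset O$ with dense union. Let $d_i\in(0,1]$ be a lower bound for the mutual distances of the points of $Z_i$ and for their distances to $\partial O$. Choose $\sigma_i\in(0,d_i/4)$ such that
\begin{equation}\label{eq:holes}
i\,|Z_i|\,(\sigma_i/d_i)^s\to0.
\end{equation}
Let $\zeta\ge0$ be smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[1,\infty)$, and set
\[
\chi_i(x)=i\sigma_i^{-2m}\sum_{z\in Z_i}\zeta\bigl(\operatorname{dist}(x,z)/\sigma_i\bigr).
\]
Then $\|\chi_i\|_{L^1}\to0$ by \eqref{eq:holes}. In the symmetric case we take $O$ and $Z_i$ symmetric.

\begin{proof}[Proof of Theorem~\ref{thm:nonexistence}]
We show that $\chi=\chi_i$ has the required property for all large $i$. Suppose instead that $Pu_i=(K-\chi_i)u_i^p$ has a positive solution along a subsequence. Use stereographic coordinates in which $O$ is bounded, and write
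\[
u_i=g_i-H_i,\qquad g_i=I(Ku_i^p),\qquad H_i=I(\chi_iu_i^p).
\]
By Lemma~\ref{lem:away}, $g_i$ is bounded in $C^1$ near $\overline O$, and $0\le H_i\le g_i\le CM_i$ there. For $z\in Z_i$, let $\nu_{i,z}$ be the part of the measure $\chi_iu_i^p\,dx$ carried by the bump at $z$. Evaluating $H_i$ at $z$ gives
\begin{equation}\label{eq:hole-mass}
\nu_{i,z}(\R^n)\le CM_i\sigma_i^s.
\end{equation}
Hence $\int\chi_iu_i^p=o(M_i)$, and Proposition~\ref{prop:nonzero} applies. Along a subsequence, $u_i\to v$ in $L^1(\Sn)$, where $v\not\equiv0$ is a classical solution of $Pv=Kv^p$ in $\Sn\setminus\cC$. Since $H_i\to0$ in $L^1_{\rm loc}$, we have $g_i\to v$ uniformly on $\overline O$.

Fix $z\in\bigcup Z_i$ and write $x=z+\sigma_iy$. On a fixed ball $B'$ about $y=0$ we have $\chi_i=i\sigma_i^{-2m}$. Thus \eqref{eq:hole-mass} gives
\[
\int_{B'}u_i(z+\sigma_iy)^p\,dy\le C/i\to0.
\]
The measures $\sigma_i^{-s}\nu_{i,z}$, transported to the variable $y$, have bounded mass and uniformly bounded support. They subconverge to a measure $\nu\ge0$. By \eqref{eq:holes} and \eqref{eq:hole-mass}, the other bumps contribute at most $C|Z_i|(\sigma_i/d_i)^s\to0$ to $H_i$ on $B'$. Passing to the limit in $u_i=g_i-H_i$, we find
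\[
I\nu=v(z)\qquad\text{a.e. in }B'.
\]
On the other hand,
\[
-\Delta I\nu=\kappa s(2m-2)\,|\cdot|^{-s-2}*\nu,
\]
which is strictly positive unless $\nu=0$, because $m\ge2$. Therefore $\nu=0$ and $v(z)=0$.

The points $z$ are dense in $O$, so $v=0$ in $O$. Since $\Sn\setminus\cC$ is connected, unique continuation gives $v\equiv0$, a contradiction.
\end{proof}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{CGY}
S.-Y.~A.~Chang, M.~J.~Gursky and P.~C.~Yang,
The scalar curvature equation on $2$- and $3$-spheres,
\emph{Calc. Var. Partial Differential Equations} \textbf{1} (1993), 205--229.

\bibitem{ChenLi}
W.~Chen and C.~Li,
A priori estimates for prescribing scalar curvature equations,
\emph{Ann. of Math.} (2) \textbf{145} (1997), 547--564.

\bibitem{DMO}
Z.~Djadli, A.~Malchiodi and M.~Ould Ahmedou,
Prescribing a fourth order conformal invariant on the standard sphere. II. Blow up analysis and applications,
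\emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) \textbf{1} (2002), 387--434.

\bibitem{ES}
J.~F.~Escobar and R.~Schoen,
Conformal metrics with prescribed scalar curvature,
\emph{Invent. Math.} \textbf{86} (1986), 243--254.

\bibitem{HLP}
X.~Huang, Y.~Li and Y.~Pu,
Sharp condition for superharmonicity of positive singular solutions to the critical polyharmonic equation,
arXiv:2611.08984, 2026.

\bibitem{JLX}
T.~Jin, Y.~Y.~Li and J.~Xiong,
The Nirenberg problem and its generalizations: a unified approach,
\emph{Math. Ann.} \textbf{369} (2017), 109--151.

\bibitem{JX}
T.~Jin and J.~Xiong,
Asymptotic symmetry and local behavior of solutions of higher order conformally invariant equations with isolated singularities,
\emph{Ann. Inst. H. Poincar\'e C Anal. Non Lin\'eaire} \textbf{38} (2021), 1167--1216.

\bibitem{Li}
Y.~Y.~Li,
Prescribing scalar curvature on $S^n$ and related problems. I,
\emph{J. Differential Equations} \textbf{120} (1995), 319--410.

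\bibitem{LinBiharmonic}
C.-S.~Lin,
A classification of solutions of a conformally invariant fourth order equation in $\R^n$,
\emph{Comment. Math. Helv.} \textbf{73} (1998), 206--231.

\bibitem{Lin}
C.-S.~Lin,
On Liouville theorem and apriori estimates for the scalar curvature equations,
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.} (4) \textbf{27} (1998), 107--130.

\bibitem{PQS}
P.~Pol\'a\v{c}ik, P.~Quittner and P.~Souplet,
Singularity and decay estimates in superlinear problems via Liouville-type theorems. I. Elliptic equations and systems,
\emph{Duke Math. J.} \textbf{139} (2007), 555--579.

\bibitem{Protter}
M.~H.~Protter,
Unique continuation for elliptic equations,
\emph{Trans. Amer. Math. Soc.} \textbf{95} (1960), 81--91.

\bibitem{SZ}
R.~Schoen and D.~Zhang,
Prescribed scalar curvature on the $n$-sphere,
\emph{Calc. Var. Partial Differential Equations} \textbf{4} (1996), 1--25.

\bibitem{Smale}
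S.~Smale,An infinite dimensional version of Sard's theorem,
\emph{Amer. J. Math.} \textbf{87} (1965), 861--866.

\bibitem{WXY}
J.~Wei, M.~Xu and H.~Yang,
Liouville theorems for nonlinear polyharmonic equations with indefinite nonlinearities,
arXiv:2611.20600, 2026.

\bibitem{WX}
J.~Wei and X.~Xu,
Classification of solutions of higher order conformally invariant equations,
\emph{Math. Ann.} \textbf{313} (1999), 207--228.

\bibitem{WYY}
J.~Wei, H.~Yang and R.~Yang,
Failure of superharmonicity near an isolated singularity of the critical biharmonic equation,
arXiv:2611.05998, 2026.

\bibitem{XY}
M.~Xu and H.~Yang,
Liouville theorems for conformal $Q$-curvature equations,
arXiv:2602.14072, 2026.

\end{thebibliography}
\end{document}
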